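\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,dsfont,cite}

\newtheorem{assumption}{Assumption}
\def\defeq{\triangleq}
\def\E{{\mathbb{E}}}
\def\Tr{{\mathrm{Tr}}}
\def\diag{{\mathrm{diag}}}
\def\T{{\mathsf{T}}}
\def\N{{\mathcal{N}}}
\def\one{{\mathds{1}}}
\def\wt{\widetilde}
\def\ol{\overline}
\def\MSD{{\textrm{MSD}}}
\def\EMSE{{\textrm{EMSE}}}

\begin{document}

\title{Performance Limits of LMS Adaptive Networks\\ from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Sayed showed that, for small step-sizes, diffusion least-mean-squares (LMS) strategies with optimized combination weights reach a lower steady-state error than centralized block or incremental LMS converging at the same rate. This work gives a short and elementary proof. A maximum principle shows that the error covariances of all pairs of nodes nearly coincide, and one weighted average then determines their common value. The argument uses no Kronecker products, no decomposition of the combination matrix, no series expansion, and no auxiliary model. It applies to the exact recursions and to every primitive left-stochastic combination matrix. It also establishes mean-square stability, and it gives the performance of each node with a remainder of second order in the step-size.
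\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{uppose} that $N$ LMS filters estimate a common vector and average their estimates with those of their neighbors. How accurate does each of them become? Can they do better than a fusion center that runs LMS on all the data? Zhao and Sayed \cite{Zhao12} answered both questions. To first order in the step-size $\mu$, the excess-mean-square-error (EMSE) and the mean-square-deviation (MSD) of a diffusion network depend on its combination matrix $A$ only through the Perron vector of $A$. On any connected graph this vector can be chosen so that the network outperforms block and incremental LMS, unless all nodes are equally noisy. Our purpose is to prove this result by simpler means.

The derivation in \cite{Zhao12} starts from a formula of \cite{Cattivelli10} in which the fourth-order moments of the regressors have already been approximated. For filters of length $M$, the formula contains the inverse of a matrix of size $N^2M^2$, whose dominant part is extracted with Kronecker identities and the Jordan form of $A$. The shortest alternative known to us expands the error, mode by mode, as a series in the powers of $A$ and then uses the limit of these powers. This is done for the approximate LMS model in \cite[App.~E]{Tu12}, and for recursions with additive noise in \cite{Matta16,Li26}. Passing from such a model to the actual algorithm takes a further argument, such as the coupling used in \cite{Li26} for symmetric $A$.

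Results with controlled remainders are available for much more general costs than ours. References \cite{Chen15,Sayed14} obtain them from the Jordan form of $A$, bounds on fourth-order moments of the errors, and a comparison with an auxiliary linear recursion. Closest to our formulation are \cite[Thm.~2]{Zhao15} and \cite[Prop.~4.2]{Versini26}, which show that the blocks of the network error covariance share a leading term that solves a Lyapunov equation. The latter work takes $A$ symmetric, constructs the stationary law of the iterates, and separates its covariance into consensus and disagreement parts.

In the present work, the agreement of the blocks is obtained by looking at the largest entry. In steady state, each block is almost an average of all the blocks, with positive weights. An average can be close to the maximum only if all of its terms are. This observation replaces the spectral analysis of $A$ and the series. It also tolerates perturbations, so it can be applied directly to the exact LMS moments.

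The tools themselves are known. The maximum principle is the classical argument that harmonic functions of an irreducible Markov chain are constant \cite[Ch.~1]{Levin17}; we have not seen it applied to these covariances. The convexity bound in Sec.~\ref{sec:size} follows \cite{Chen12}. The balance in Sec.~\ref{sec:balance} is the steady-state energy argument of \cite{Sayed08}, applied to the Perron-weighted centroid used in \cite{Chen15}. The optimal weights in Sec.~\ref{sec:optimal} are those of \cite{Zhao12}, built on \cite{Hastings70,Boyd04}. We prove each of these steps in full.

\emph{Notation}: Random quantities are set in boldface. Regressors are rows and other vectors are columns. The symbols $(\cdot)^\T$ and $(\cdot)^*$ stand for the transpose and the conjugate transpose, $\|\cdot\|$ for the Euclidean or spectral norm, $\one$ for the all-one vector, and $\delta_{kl}$ for the Kronecker delta. A term $O(\mu^j)$ has norm at most $C\mu^j$, where $C$ may depend on $N$, $M$, $A$, and the data statistics, but not on $\mu$.

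\subsection{Data Model and Non-Cooperative Adaptation}
At time $i$, node $k\in\{1,\dots,N\}$ observes a $1\times M$ regressor $\bm u_{k,i}$ and the scalar
\begin{equation}
\label{eqn:model}
\bm d_k(i)=\bm u_{k,i}w^o+\bm v_k(i)
\end{equation}
where $w^o$ is unknown. The data may be real or complex.

\begin{assumption}[Data]
\label{asm:data}
\mbox{}
\begin{enumerate}
\item The regressors are independent over $k$ and $i$, with distributions that do not depend on $i$. They share the covariance $R_u\defeq\E\bm u_{k,i}^*\bm u_{k,i}>0$ and have finite fourth moments.
\item The noise has zero mean and $\E\bm v_k(i)\bm v_l^*(j)=\sigma_{v,k}^2\delta_{kl}\delta_{ij}$, with $\sigma_{v,k}^2>0$.
\item The noise process is independent of the regressor process. \hfill\IEEEQED
\end{enumerate}
\end{assumption}

\noindent This is the setting of \cite{Zhao12}. Stationarity and finite fourth moments are left implicit there, since the mean-square errors are assumed to have finite limits. We shall prove that these limits exist. Let
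\begin{equation}
\lambda\defeq\lambda_{\min}(R_u),\qquad
\kappa\defeq\max_k\E\|\bm u_{k,i}\|^4,\qquad
R_v\defeq\diag\{\sigma_{v,1}^2,\dots,\sigma_{v,N}^2\}
\end{equation}
A node that works alone runs the LMS recursion
\begin{equation}
\label{eqn:lms}
\bm w_{k,i}=\bm w_{k,i-1}+\mu\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm w_{k,i-1}]
\end{equation}
In this and all later strategies, the initial estimates are deterministic and a tilde denotes an error, as in $\wt{\bm w}_{k,i}\defeq w^o-\bm w_{k,i}$. The performance of node $k$ is measured by
\begin{equation}
\MSD_k\defeq\lim_{i\to\infty}\E\|\wt{\bm w}_{k,i}\|^2,\qquad
\EMSE_k\defeq\lim_{i\to\infty}\E|\bm u_{k,i}\wt{\bm w}_{k,i-1}|^2
\end{equation}
The network values $\ol{\MSD}$ and $\ol{\EMSE}$ are the averages over $k$. Since $\bm u_{k,i}$ is independent of the past, a limiting error covariance $X=\lim_i\E\wt{\bm w}_{k,i}\wt{\bm w}_{k,i}^*$ determines both measures:
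\begin{equation}
\label{eqn:traces}
\MSD_k=\Tr(X),\qquad \EMSE_k=\Tr(R_uX)
\end{equation}

\section{Centralized Adaptive Strategies}
A fusion center keeps one estimate $\bm w_i$, which serves as $\bm w_{k,i}$ for every $k$. \emph{Block LMS} uses the $N$ measurements at once:
\begin{equation}
\label{eqn:block}
\bm w_i=\bm w_{i-1}+\mu'\sum_{k=1}^N\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm w_{i-1}]
\end{equation}
\emph{Incremental LMS} \cite{Lopes07} uses them in turn. It sets $\bm\psi_{0,i}=\bm w_{i-1}$, computes
\begin{equation}
\label{eqn:inc}
\bm\psi_{k,i}=\bm\psi_{k-1,i}+\mu'\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm\psi_{k-1,i}],\qquad k=1,\dots,N
\end{equation}
and returns $\bm w_i=\bm\psi_{N,i}$. As in \cite{Zhao12}, we take $\mu'=\mu/N$, which will be seen to equalize the convergence rates.

\section{Diffusion Strategies}
The adapt-then-combine (ATC) strategy \cite{Cattivelli10} is
\begin{equation}
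\label{eqn:atc}
\bm\psi_{k,i}=\bm w_{k,i-1}+\mu\bm u_{k,i}^*[\bm d_k(i)-\bm u_{k,i}\bm w_{k,i-1}],\qquad
\bm w_{k,i}=\sum_{l=1}^Na_{lk}\bm\psi_{l,i}
\end{equation}
The combine-then-adapt (CTA) strategy \cite{Lopes08} alternates the same two operations, but begins with a combination and reports its estimate after the adaptation.

\begin{assumption}[Combination weights]
\label{asm:weights}
The matrix $A=[a_{lk}]$ is left-stochastic, i.e., $a_{lk}\ge0$ and $A^\T\one=\one$. It is also primitive, i.e., some power $A^n$ has only positive entries. \hfill\IEEEQED
\end{assumption}

\noindent Such a matrix has a unique probability vector $y$ with $Ay=y$, called its Perron vector \cite[Ch.~1]{Levin17}. Given a connected undirected graph, let $\N_k$ be the neighborhood of node $k$, including $k$. Let $\mathbb A$ be the set of left-stochastic matrices with $a_{lk}>0$ exactly when $l\in\N_k$. Every $A\in\mathbb A$ is primitive, because any two nodes are joined by a path that can be padded with self-loops to length $N$.

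Recursion \eqref{eqn:atc} contains three of the other strategies:
\begin{itemize}
\item The CTA estimates are the variables $\bm\psi_{k,i}$ of an ATC recursion started from the result of the first combination.
\item Block LMS is ATC with $A=\one\one^\T/N$ and a common initial estimate. In this case $y=\one/N$.
\item Stand-alone LMS is ATC with $N=1$.
\end{itemize}

\subsection{The Result to Be Established}
We prove the main result of \cite{Zhao12} in the following form. Let Assumptions \ref{asm:data} and \ref{asm:weights} hold and let $0<\mu\le\lambda/\kappa$.

\emph{First}, for all five strategies the mean errors tend to zero and the second moments converge. The dominant mode, defined as the spectral radius of the linear part of the second-moment recursion, is
\begin{equation}
\label{eqn:mode}
\boxed{\textrm{mode}=1-2\mu\lambda_{\min}(R_u)+O(\mu^2)}
\end{equation}

\emph{Second}, at every node, and hence also on average over the network,
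\begin{equation}
\label{eqn:main}
\boxed{\EMSE_k=\frac{\mu\Tr(R_u)}{2}\,s+O(\mu^2),\qquad \MSD_k=\frac{\mu M}{2}\,s+O(\mu^2)}
\end{equation}
where
\begin{equation}
\label{eqn:s}
s=\begin{cases}
y^\T R_vy, & \text{ATC and CTA diffusion}\\
\Tr(R_v)/N^2, & \text{block and incremental LMS}\\
\sigma_{v,k}^2, & \text{stand-alone LMS}
\end{cases}
\end{equation}

\emph{Third}, diffusion with a doubly-stochastic $A$ matches the centralized strategies to first order. On any connected graph, the minimum of $y^\T R_vy$ over $\mathbb A$ is $1/\Tr(R_v^{-1})$, and the Hastings rule \eqref{eqn:hastings} attains it. Unless all noise variances are equal, ATC and CTA with this rule have strictly lower EMSE and MSD than block and incremental LMS, at every node and for all sufficiently small $\mu$.

\section{Performance Analysis for $N$-Node Networks}
We analyze ATC in three steps. The error covariances are of order $\mu$, they agree up to order $\mu^2$, and their weighted average can be computed.

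\subsection{Size of the Error Covariances}
\label{sec:size}
With $\bm H_{k,i}\defeq\bm u_{k,i}^*\bm u_{k,i}$, relations \eqref{eqn:model} and \eqref{eqn:atc} give
\begin{equation}
\label{eqn:errors}
\wt{\bm\psi}_{k,i}=(I-\mu\bm H_{k,i})\wt{\bm w}_{k,i-1}-\mu\bm u_{k,i}^*\bm v_k(i),\qquad
\wt{\bm w}_{k,i}=\sum_la_{lk}\wt{\bm\psi}_{l,i}
\end{equation}
The errors at time $i-1$ are independent of the regressors at time $i$. Conditioned on all regressors, they are affine functions of earlier noise samples, and are therefore uncorrelated with the noise at time $i$. Hence the $M\times M$ matrices $P_{kl,i}\defeq\E\wt{\bm w}_{k,i}\wt{\bm w}_{l,i}^*$ and $Q_{kl,i}\defeq\E\wt{\bm\psi}_{k,i}\wt{\bm\psi}_{l,i}^*$ satisfy, exactly,
\begin{align}
\label{eqn:adapt}
Q_{kl,i}&=\E\left[(I-\mu\bm H_{k,i})P_{kl,i-1}(I-\mu\bm H_{l,i})\right]+\mu^2\delta_{kl}\sigma_{v,k}^2R_u\\
\label{eqn:combine}
P_{kl,i}&=\sum_{p,q}a_{pk}a_{ql}\,Q_{pq,i}
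\end{align}
Note that $\E(I-\mu\bm H_{k,i})^2\le rI$, where
\begin{equation}
r\defeq1-2\mu\lambda+\mu^2\kappa\le1-\mu\lambda
\end{equation}
Let $m_i\defeq\max_k\E\|\wt{\bm w}_{k,i}\|^2$ and $c\defeq\Tr(R_u)\max_k\sigma_{v,k}^2$. Using first the convexity of $\|\cdot\|^2$ and then the trace of \eqref{eqn:adapt}, we get
\begin{equation}
\label{eqn:contract}
m_i\le\max_k\Tr(Q_{kk,i})\le r\,m_{i-1}+c\mu^2
\end{equation}
This contraction implies that $P_{kl,i}$ and $Q_{kl,i}$ have limits $P_{kl}$ and $Q_{kl}$; the Appendix gives the routine verification, together with that of \eqref{eqn:mode}. By \eqref{eqn:contract} and the Cauchy--Schwarz inequality, $\|P_{kl}\|\le c\mu^2/(1-r)\le c\mu/\lambda$. Since $\|\E\bm H_{k,i}P_{kl}\bm H_{l,i}\|\le\kappa\|P_{kl}\|$, multiplying out \eqref{eqn:adapt} in the limit yields
\begin{equation}
\label{eqn:step}
\boxed{Q_{kl}-P_{kl}=-\mu(R_uP_{kl}+P_{kl}R_u)+\mu^2\delta_{kl}\sigma_{v,k}^2R_u+O(\mu^3)}
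\end{equation}
In particular, $Q_{kl}=P_{kl}+O(\mu^2)$.

\subsection{Agreement of the Error Covariances}
\label{sec:agree}
Relation \eqref{eqn:combine} now reads $P_{kl}=\sum_{p,q}a_{pk}a_{ql}P_{pq}+O(\mu^2)$. Applying it $n$ times, with $n$ from Assumption~\ref{asm:weights}, gives
\begin{equation}
P_{kl}=\sum_{p,q}b_{pk}b_{ql}\,P_{pq}+O(\mu^2),\qquad [b_{pk}]\defeq A^n
\end{equation}
The weights $b_{pk}b_{ql}$ add up to one. Fix a position in the $M\times M$ matrices, and let $x_{pq}$ be the real part of the entry of $P_{pq}$ in that position. Choose $(k,l)$ for which $x_{kl}$ is largest. Then
\begin{equation}
\sum_{p,q}b_{pk}b_{ql}\,(x_{kl}-x_{pq})=O(\mu^2)
\end{equation}
All terms are nonnegative, and the entries of $A^n$ are positive and independent of $\mu$. So every difference $x_{kl}-x_{pq}$ is $O(\mu^2)$. The same holds for the imaginary parts. Thus the matrices $P_{kl}$ lie within $O(\mu^2)$ of one another, and of any average of them:
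\begin{equation}
\label{eqn:agree}
\boxed{P_{kl}=Z+O(\mu^2)\ \text{ for all }k,l,\qquad Z\defeq\sum_{p,q}y_py_qP_{pq}}
\end{equation}

\subsection{EMSE and MSD for Diffusion and Block LMS}
\label{sec:balance}
Because $Ay=y$, averaging \eqref{eqn:combine} with the weights $y_ky_l$ gives $Z=\sum_{p,q}y_py_qQ_{pq}$. The same average of the left-hand side of \eqref{eqn:step} is therefore zero. Dividing the average of the right-hand side by $\mu$, we find
\begin{equation}
\label{eqn:balance}
R_uZ+ZR_u=\mu sR_u+O(\mu^2)
\end{equation}
with $s=y^\T R_vy$. Hence $\Delta\defeq Z-\frac{\mu s}{2}I$ satisfies $R_u\Delta+\Delta R_u=O(\mu^2)$. In an orthonormal eigenbasis of $R_u$, the left-hand side multiplies each entry of $\Delta$ by a sum of two eigenvalues, which is at least $2\lambda$. So $\Delta=O(\mu^2)$, and \eqref{eqn:agree} gives
\begin{equation}
\label{eqn:cov}
\boxed{P_{kl}=\frac{\mu s}{2}I+O(\mu^2),\qquad Q_{kl}=\frac{\mu s}{2}I+O(\mu^2)}
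\end{equation}
Substituting $P_{kk}$ and $Q_{kk}$ into \eqref{eqn:traces} proves \eqref{eqn:main} for ATC and CTA, respectively. The cases $y=\one/N$ and $N=1$ prove it for block and stand-alone LMS.

\subsection{EMSE and MSD for Incremental LMS}
\label{sec:inc}
Each update in \eqref{eqn:inc} is an LMS step of size $\mu'$ on data that have not been used before. It therefore obeys \eqref{eqn:adapt} with $k=l$, and the bound \eqref{eqn:contract}, with $\mu'$ in place of $\mu$. As before, the limits $X_k\defeq\lim_i\E\wt{\bm\psi}_{k,i}\wt{\bm\psi}_{k,i}^*$ exist and are $O(\mu)$, and \eqref{eqn:step} takes the form
\begin{equation}
X_k-X_{k-1}=-\mu'(R_uX_{k-1}+X_{k-1}R_u)+\mu'^2\sigma_{v,k}^2R_u+O(\mu^3)
\end{equation}
These differences are $O(\mu^2)$, so $X_{k-1}$ may be replaced by $X_0$ on the right. They add up to zero over $k=1,\dots,N$, because $X_N=X_0$. With $\mu'=\mu/N$, their sum is \eqref{eqn:balance} for $Z=X_0$ and $s=\Tr(R_v)/N^2$. Hence $X_0=\frac{\mu s}{2}I+O(\mu^2)$, which completes the proof of \eqref{eqn:main}.

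\section{Performance Comparison}
\subsection{Optimized Diffusion Versus Centralized LMS}
\label{sec:optimal}
A doubly-stochastic $A$ has $y=\one/N$, so that $y^\T R_vy$ equals the centralized value $\Tr(R_v)/N^2$. For any probability vector $y$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eqn:cs}
1=\Big(\sum_ky_k\sigma_{v,k}\cdot\sigma_{v,k}^{-1}\Big)^2\le(y^\T R_vy)\,\Tr(R_v^{-1})
\end{equation}
with equality exactly when $y_k=y_k^o\defeq\sigma_{v,k}^{-2}/\Tr(R_v^{-1})$ for all $k$. The Hastings rule of \cite{Zhao12} is
\begin{equation}
\label{eqn:hastings}
a_{lk}=\frac{\sigma_{v,k}^2}{\max\{|\N_k|\sigma_{v,k}^2,\,|\N_l|\sigma_{v,l}^2\}}\ \text{ for }l\in\N_k\setminus\{k\},\qquad
a_{kk}=1-\sum_{l\ne k}a_{lk}
\end{equation}
with all other weights equal to zero. Each of the $|\N_k|-1$ weights that node $k$ gives to its neighbors lies in $(0,1/|\N_k|]$. Hence $a_{kk}>0$ and $A\in\mathbb A$. Moreover, $a_{lk}y_k^o=a_{kl}y_l^o$ for all $k$ and $l$, and summing over $k$ gives $Ay^o=y^o$. The rule therefore attains the minimum allowed by \eqref{eqn:cs}. If the noise variances are not all equal, then $\one/N\ne y^o$, and
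\begin{equation}
\boxed{\min_{A\in\mathbb A}\;y^\T R_vy=\frac{1}{\Tr(R_v^{-1})}<\frac{\Tr(R_v)}{N^2}}
\end{equation}
In \eqref{eqn:main} this produces a gap proportional to $\mu$, which exceeds the $O(\mu^2)$ remainders once $\mu$ is small. This proves the third claim.

\subsection{Individual Nodes and Two-Node Networks}
The two-node comparisons of \cite{Zhao12} follow without a separate analysis. For $N\ge2$ we have $1/\Tr(R_v^{-1})<\sigma_{v,k}^2$ for every $k$, so even the least noisy node gains from optimized diffusion. Next, inserting \eqref{eqn:cov} into \eqref{eqn:step} gives $Q_{kk}-P_{kk}=\mu^2(\sigma_{v,k}^2-y^\T R_vy)R_u+O(\mu^3)$. Therefore
\begin{equation}
\label{eqn:gap}
\boxed{\EMSE_{\mathrm{cta},k}-\EMSE_{\mathrm{atc},k}=\mu^2(\sigma_{v,k}^2-y^\T R_vy)\Tr(R_u^2)+O(\mu^3)}
\end{equation}
and the same holds for the MSD with $\Tr(R_u)$ in place of $\Tr(R_u^2)$.

For $N=2$, the optimal and uniform rules of \cite{Zhao12} are $A=y^o\one^\T$ and $A=\one\one^\T/2$. With the first, the factor $\sigma_{v,k}^2-y^\T R_vy$ equals $\sigma_{v,k}^4/(\sigma_{v,1}^2+\sigma_{v,2}^2)$. With the second, its average over the nodes is $(\sigma_{v,1}^2+\sigma_{v,2}^2)/4$. These are the differences between CTA and ATC found in \cite{Zhao12}. For unequal variances and small $\mu$, \eqref{eqn:main} and \eqref{eqn:gap} give the ranking
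\begin{equation}
\ol{\EMSE}_{\mathrm{atc}}^{\mathrm{opt}}<\ol{\EMSE}_{\mathrm{cta}}^{\mathrm{opt}}
<\ol{\EMSE}_{\mathrm{atc}}^{\mathrm{unf}}=\EMSE_{\mathrm{blk}}
<\ol{\EMSE}_{\mathrm{cta}}^{\mathrm{unf}}<\ol{\EMSE}_{\mathrm{ind}}
\end{equation}
where the last term refers to stand-alone LMS. Incremental LMS agrees with block LMS to first order.

\section{Conclusion}
The performance limits of \cite{Zhao12} follow from three properties of the combination step. It is a convex combination, which keeps the error covariances of order $\mu$. Its $n$th power has positive weights, which forces them to agree up to order $\mu^2$. It preserves their Perron-weighted average, which determines their common value. Nothing else about the combination matrix enters the performance analysis.

\appendix[Convergence and Dominant Mode]
Collect the blocks $P_{kl,i}$ into one matrix $P_i$. Relations \eqref{eqn:adapt}--\eqref{eqn:combine} have the form $P_i=\mathcal L(P_{i-1})+S$, with a fixed linear map $\mathcal L$ and a fixed matrix $S$. The dominant mode is the spectral radius $\rho(\mathcal L)$.

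Run \eqref{eqn:errors} without noise from an arbitrary stacked error $x\in\mathbb C^{NM}$. The second moment at time $i$ is the positive semidefinite matrix $\mathcal L^i(xx^*)$, and \eqref{eqn:contract} with $c=0$ bounds its trace by $Nr^i\|x\|^2$. The matrices $xx^*$ span all complex matrices of their size, so $\rho(\mathcal L)\le r<1$. Hence $P_i$ converges, and so does $Q_{kl,i}$ by \eqref{eqn:adapt}. The mean errors are the same with and without noise, so they tend to zero.

Now let the initial error at every node be the same unit vector $e$, with $R_ue=\lambda e$. The mean error at each node is then $(1-\mu\lambda)^ie$, so the trace of $\mathcal L^i(xx^*)$ is at least $N(1-\mu\lambda)^{2i}$. Thus
\begin{equation}
(1-\mu\lambda)^2\le\rho(\mathcal L)\le1-2\mu\lambda+\mu^2\kappa
\end{equation}
which proves \eqref{eqn:mode} for ATC and stand-alone LMS. Both bounds also hold for block LMS, since the lower one uses a common initial error. CTA composes the same two linear maps in the opposite order, which leaves the spectral radius unchanged. For incremental LMS, one iteration consists of $N$ LMS steps of size $\mu'$. The same argument gives convergence and places the mode between $(1-\mu'\lambda)^{2N}$ and $(1-2\mu'\lambda+\mu'^2\kappa)^N$. Both are $1-2\mu\lambda+O(\mu^2)$.

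\end{document}
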